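\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\hn}{\hat\nabla}
\newcommand{\alt}{\mathfrak{a}}
\newcommand{\bi}{{\bar\imath}}
\newcommand{\bj}{{\bar\jmath}}
\newcommand{\bk}{{\bar k}}
\newcommand{\bl}{{\bar l}}
\DeclareMathOperator{\ric}{Ric}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The Ricci tensor of almost parahermitian manifolds\\ via a partial trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Conti and Rossi for the Ricci tensor of an $\SL(n,\R)$-structure in terms of its intrinsic torsion. We contract the curvature along only one of the two null distributions; all components of the Ricci tensor are then read off a single identity, without representation theory.

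We also recover the version of the formula that uses exterior derivatives.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC class}: 53C15; 53C10, 53C50.}
\renewcommand{\thefootnote}{\arabic{footnote}}

\section{Introduction}
The study of manifolds whose tangent bundle is the sum of two distributions $V$ and $H$ of equal rank $n$ goes back to Libermann \cite{Libermann}. A metric for which both distributions are null is called almost parahermitian. It reduces the structure group to $\GL(n,\R)$, and a volume form on $V$ reduces it further to $\SL(n,\R)$. Metrics with holonomy in $\SL(n,\R)$ are Ricci-flat, so one expects to recover the Ricci tensor from the intrinsic torsion, as happens for $\mathrm{G}_2$ (\cite{Bryant}) and $\SU(3)$ (\cite{BedulliVezzoni}).

The explicit formula is due to Conti and Rossi \cite[Theorems 9 and 11]{ContiRossi}. For the mixed part of the Ricci tensor, they decompose the space of curvature tensors into irreducible modules and evaluate the Ricci contraction on highest weight vectors. For the remaining part, a second argument determines which products of torsion modules contain $S^2V$. We know of no other proof of these theorems.

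The closest earlier work concerns $\SU(n)$-structures. Building on \cite{FFS}, Mart\'in Cabrera and Swann \cite[Lemmas 3.1 and 3.3]{CabreraSwann} compute the Ricci tensor by way of the $*$-Ricci tensor. They apply the Ricci identity first to the K\"ahler form and then to the complex volume form, which requires knowing how the torsion acts on $n$-forms. Representation theory is then used to tabulate which torsion components contribute. A recent derivation of the Ricci and $*$-Ricci tensors in this setting is \cite[Proposition 2.15]{FFLMS}.

In this note we trace the curvature along $V$ alone. By the first Bianchi identity, the Ricci tensor is twice this partial trace plus a two-form. Since $V$ and $H$ are null, on the arguments we need both terms are entries of the usual formula for the curvature of a sum of a connection and a tensor. This yields one identity with a free index (Lemma~\ref{lemma:main}). Taking the index in $V$ gives the first theorem of Conti and Rossi (Theorem~\ref{thm:mixed}); taking it in $H$ and symmetrizing gives the second (Theorem~\ref{thm:pure}). We do not use the $*$-Ricci tensor, the action of the torsion on $n$-forms, or any decomposition of curvature tensors or of products of torsion modules. The coefficients come from substituting the definitions of the torsion components, in the same way for every $n$.

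The ingredients are classical. The Bianchi identity is rearranged in a similar way in hermitian geometry (see \cite[Lemma 2.3]{LiuYang}), our splitting of the curvature is the one used in \cite{FFS}, and Lemma~\ref{lemma:main} is a neutral counterpart of the formula of \cite{CabreraSwann}. Our contribution is the shorter derivation of the full formula; no result from these papers is assumed.

The last section, which the main proof does not need, recovers the restatement by exterior derivatives \cite[Theorem 15]{ContiRossi} (Theorem~\ref{thm:forms}).

\section{The structure group $\GL(n,\R)$}
Let $(M,g)$ be a pseudoriemannian manifold with $TM=V\oplus H$, where $V$ and $H$ are null of rank $n\geq2$. Set $K=\mathrm{Id}_V-\mathrm{Id}_H$ and $F=g(K\cdot,\cdot)$. We work in local frames $e_i$ of $V$ and $e_\bi=e_{n+i}$ of $H$ with $g(e_i,e_\bj)=\delta_{ij}$, so that $F=e^k\wedge e^\bk$. Repeated letters are summed from $1$ to $n$, with or without bars; a capital index may be barred or unbarred. A superscript $p,q$ selects the part of a tensor with $p$ arguments in $V$ and $q$ in $H$. For one-forms, $\eta\wedge\gamma=\eta\otimes\gamma-\gamma\otimes\eta$.

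Split the Levi-Civita connection as
\[\nabla^{LC}=\hn+\tau,\]
where $\hn$ preserves $V$ and $H$ and each $\tau(X)$ interchanges them. Then $\hn$ is metric, $\tau(X)$ is skew-symmetric, and the torsion of $\hn$ is $-\partial(\tau)$, where
\[\partial(\tau)(X,Y)=\tau(X)Y-\tau(Y)X.\]
The tensor $\tau$ is the intrinsic torsion of the $\GL(n,\R)$-structure. Its components $\tau_{IJL}=g(\tau(e_I)e_J,e_L)$ are skew in $J,L$, and
\begin{equation}\label{eqn:action}
\tau(e_I)e_j=\tau_{Ijl}\,e_\bl,\qquad \tau(e_I)e_\bj=\tau_{I\bj\bl}\,e_l .
\end{equation}
Hence $\tau$ is the sum of four blocks, with components $A_{ijk}$, $B_{\bi\bj\bk}$, $C_{i\bj\bk}$ and $D_{\bi jk}$. Following \cite{GadeaMasque}, with the normalizations of \cite{ContiRossi}, we split them as
\[A=\tau_1+\tau_2,\quad B=\tau_5+\tau_6,\quad C=\tau_3+\tau_4,\quad D=\tau_7+\tau_8,\]
and write $\tau^r_{IJL}$ for the components of $\tau_r$. Here $\tau_1$ and $\tau_5$ are the totally skew parts of $A$ and $B$, so the cyclic sums of $\tau_2$ and $\tau_6$ vanish. In other words,
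\begin{equation}\label{eqn:kappa}
\tau^r_{IJL}-\tau^r_{JIL}=\kappa_r\tau^r_{LIJ},\qquad \kappa_1=\kappa_5=2,\quad\kappa_2=\kappa_6=-1.
\end{equation}
The traces $C_{k\bk\bj}=(n-1)a_j$ and $D_{\bk kj}=(n-1)b_j$ define one-forms $f_4=a_je^\bj$ and $f_8=b_je^j$. We set
\begin{equation}\label{eqn:trace}
\tau^4_{i\bj\bk}=\delta_{ij}a_k-\delta_{ik}a_j,\qquad \tau^8_{\bi jk}=\delta_{ij}b_k-\delta_{ik}b_j,
\end{equation}
so that $\tau_3$ and $\tau_7$ are trace-free. All these splittings are $\hn$-parallel. Symbols such as $\hn_I\tau_{JLM}$ and $\hn_Ia_j$ denote components of $\hn\tau$ and $\hn f_4$.

\section{$\SL(n,\R)$-structures}
A reduction to $\SL(n,\R)$ is a nowhere vanishing $(n,0)$-form $\alpha$; from now on we use frames with $\alpha=e^1\wedge\dots\wedge e^n$. The remaining part of the intrinsic torsion is the one-form $\lambda$ defined by
\[\hn\alpha=-n\lambda\otimes\alpha.\]
Thus $\hn$ induces on $\Lambda^nV$ a connection with form $n\lambda$, and its curvature $\hat R$ satisfies
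\begin{equation}\label{eqn:det}
\operatorname{tr}\hat R(X,Y)|_V=n\,d\lambda(X,Y).
\end{equation}
The minimal connection is $\nabla=\hn-\lambda\otimes K$. It only enters the statements, through the rule
\begin{equation}\label{eqn:weight}
\hn t=\nabla t+(q-p)\lambda\otimes t
\end{equation}
for a covariant tensor $t$ of type $(p,q)$. The factor $q-p$ is $1$ for $\tau_3$ and $f_4$, and $3$ for $\tau_6$.

Exchanging $V$ with $H$, and $\alpha$ with $\beta=e^{\bar1}\wedge\dots\wedge e^{\bar n}$, gives another $\SL(n,\R)$-structure with the same $g$, $\nabla$ and $\tau$. Since $K$ changes sign, the effect is
\begin{equation}\label{eqn:swap}
\tau_r\leftrightarrow\tau_{r+4}\quad(1\leq r\leq4),\qquad f_4\leftrightarrow f_8,\qquad\lambda^{1,0}\leftrightarrow-\lambda^{0,1}.
\end{equation}

\section{Ricci curvature}
In this section we prove the two theorems. Let $R(X,Y)=[\nabla^{LC}_X,\nabla^{LC}_Y]-\nabla^{LC}_{[X,Y]}$. For any endomorphism-valued two-form $S$ we put
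\[S_{IJLM}=g(S(e_I,e_J)e_L,e_M),\qquad \ric(S)_{IJ}=S_{kIJ\bk}+S_{\bk IJk},\]
so that the Ricci tensor is $\ric=\ric(R)$. For endomorphism-valued one-forms $s,t$, we write
\begin{gather*}
\alt(\nabla t)(X,Y)=(\nabla_Xt)(Y)-(\nabla_Yt)(X),\qquad
(\partial(s)\hook t)(X,Y)=t\bigl(\partial(s)(X,Y)\bigr),\\
(\lambda\wedge t)(X,Y)=\lambda(X)t(Y)-\lambda(Y)t(X).
\end{gather*}

\begin{lemma}\label{lemma:main}
For every index $I$, we have $\ric_{I\bj}=2r_{I\bj}+\rho_{I\bj}$, where
\begin{align*}
r_{I\bj}&=\hn_k\tau_{I\bj\bk}+(n-1)\hn_Ia_j+(\tau_{Ikl}-\tau_{kIl})\tau_{\bl\bj\bk}-\tau_{kI\bl}\,\tau_{l\bj\bk},\\
\rho_{IJ}&=n(d\lambda)_{IJ}+\tau_{Ikl}\,\tau_{J\bk\bl}-\tau_{I\bk\bl}\,\tau_{Jkl}.
\end{align*}
\end{lemma}
\begin{proof}
The symmetries of $R$ and the first Bianchi identity give $R_{\bk I\bj k}=R_{k\bj I\bk}=R_{kI\bj\bk}+R_{I\bj k\bk}$. Therefore
\[\ric_{I\bj}=2R_{kI\bj\bk}+R_{I\bj k\bk}.\]
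The curvature of $\hn+\tau$ is
\[R(X,Y)=\bigl(\hat R(X,Y)+[\tau(X),\tau(Y)]\bigr)+\bigl(\alt(\hn\tau)-\partial(\tau)\hook\tau\bigr)(X,Y),\]
where the first summand preserves $V$ and $H$ and the second interchanges them. As $V$ and $H$ are null, only the first contributes to $R_{IJk\bk}$, which equals $\rho_{IJ}$ by \eqref{eqn:det} and \eqref{eqn:action}. Only the second contributes to
\[R_{kI\bj\bk}=\hn_k\tau_{I\bj\bk}-\hn_I\tau_{k\bj\bk}+g\bigl(\tau\bigl(\tau(e_I)e_k-\tau(e_k)e_I\bigr)e_\bj,e_\bk\bigr),\]
which equals $r_{I\bj}$ by \eqref{eqn:action} and $\tau_{k\bj\bk}=-(n-1)a_j$.
\end{proof}

Let $\ric'(S)$ be the $(1,1)$-form with components $\ric(S)_{i\bj}$, and let $\ric'=\ric'(R)$. Put $\langle f_4,f_8\rangle=a_kb_k$, and $\Lambda(\eta)=\frac1n\eta_{k\bk}$ for a two-form $\eta$. The quadratic terms in \cite{ContiRossi} are the $(1,1)$-forms
\[F(s,t)_{i\bj}=\tfrac12\bigl(s_{i\bk\bl}\,t_{\bj kl}-s_{ikl}\,t_{\bj\bk\bl}\bigr),\qquad \overline F(s,t)_{i\bj}=-s_{kli}\,t_{\bk\bl\bj}.\]

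\begin{theorem}[\cite{ContiRossi}]\label{thm:mixed}
For any $\SL(n,\R)$-structure,
\begin{align*}
\ric'={}&2\ric'\bigl(\alt(\nabla\tau_3)+\lambda^{1,0}\wedge\tau_3\bigr)+n(d\lambda)^{1,1}-2F(\tau_3,\tau_7+\tau_8)\\
&-10F(\tau_1,\tau_5)+2F(\tau_1,\tau_6)-4F(\tau_2,\tau_5)-2F(\tau_2,\tau_6)+2\overline F(\tau_2,\tau_6)\\
&+2(n-2)(df_4)^{1,1}+\bigl(2n\Lambda(df_4)-4(n-1)\langle f_4,f_8\rangle\bigr)F\\
&-2(n-1)f_4\wedge f_8-2(n-1)F(\tau_4,\tau_7).
\end{align*}
\end{theorem}
\begin{proof}
Take $I=i$ in Lemma~\ref{lemma:main}. We have $\rho^{1,1}=n(d\lambda)^{1,1}-2F(A,B)-2F(C,D)$, and $\hn_k\tau^4_{i\bj\bk}=\delta_{ij}\hn_ka_k-\hn_ia_j$ by \eqref{eqn:trace}. Hence
\[\ric_{i\bj}=2\hn_k\tau^3_{i\bj\bk}+n(d\lambda)_{i\bj}-2F(\tau_3,D)_{i\bj}+P_{i\bj}+Q_{i\bj},\]
where
\begin{align*}
P_{i\bj}&=2(A_{ikl}-A_{kil})B_{\bl\bj\bk}-2F(A,B)_{i\bj},\\
Q_{i\bj}&=2(n-2)\hn_ia_j+2\delta_{ij}\hn_ka_k-2F(\tau_4,D)_{i\bj}.
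\end{align*}
The first three terms form the first line of the statement, by \eqref{eqn:weight} and because $\tau_3$ is trace-free.

By \eqref{eqn:kappa},
\[P=-4\overline F(\tau_1,B)+2\overline F(\tau_2,B)-2F(A,B).\]
If $\tau_r$ or $\tau_s$ is totally skew, we may skew-symmetrize both factors of $\tau^r_{kli}\tau^s_{\bk\bl\bj}$ in $k,l$, and \eqref{eqn:kappa} gives $\overline F(\tau_r,\tau_s)=\frac12\kappa_r\kappa_sF(\tau_r,\tau_s)$. So
\[P=-8F(\tau_1,\tau_5)+4F(\tau_1,\tau_6)-2F(\tau_2,\tau_5)+2\overline F(\tau_2,\tau_6)-2F(A,B),\]
which is the second line.

Finally, $\hn$ has torsion $-\partial(\tau)$ and $f_4$ vanishes on $V$, so
\[(df_4)_{i\bj}=\hn_ia_j+D_{\bj il}a_l=\hn_ia_j+F(\tau_4,D)_{i\bj}.\]
The trace of this equation is $n\Lambda(df_4)=\hn_ka_k+(n-1)\langle f_4,f_8\rangle$. Substituting both,
\[Q=2(n-2)(df_4)^{1,1}+2n\Lambda(df_4)F-2(n-1)\bigl(\langle f_4,f_8\rangle F+F(\tau_4,D)\bigr).\]
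This gives the last two lines, since $F(\tau_4,\tau_8)_{i\bj}=\delta_{ij}a_kb_k-b_ia_j$, that is, $F(\tau_4,\tau_8)=\langle f_4,f_8\rangle F+f_4\wedge f_8$.
\end{proof}

The rest of the Ricci tensor consists of $\ric^{0,2}$ and $\ric^{2,0}$, denoted in \cite{ContiRossi} by $[\ric'']_{S^2V}$ and $[\ric'']_{S^2V^*}$. For a bilinear form $h$, set $\epsilon(h)_{IJ}=h_{IJ}+h_{JI}$.

\begin{theorem}[\cite{ContiRossi}]\label{thm:pure}
For any $\SL(n,\R)$-structure,
\begin{align*}
\ric^{0,2}=\epsilon\Bigl(&(n-1)(\nabla f_4-f_4\otimes f_4+\lambda^{0,1}\otimes f_4)+\ric\bigl(\alt(\nabla\tau_6)+3\lambda^{1,0}\wedge\tau_6\bigr)\\
&-\ric\bigl(\partial(\tau_7)\hook(\tau_5+\tau_6)+\partial(\tau_8)\hook\tau_6+\partial(\tau_3)\hook\tau_3\bigr)\Bigr)^{0,2},\\
\ric^{2,0}=\epsilon\Bigl(&(n-1)(\nabla f_8-f_8\otimes f_8-\lambda^{1,0}\otimes f_8)+\ric\bigl(\alt(\nabla\tau_2)-3\lambda^{0,1}\wedge\tau_2\bigr)\\
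&-\ric\bigl(\partial(\tau_3)\hook(\tau_1+\tau_2)+\partial(\tau_4)\hook\tau_2+\partial(\tau_7)\hook\tau_7\bigr)\Bigr)^{2,0}.
\end{align*}
\end{theorem}
\begin{proof}
Take $I=\bi$ in Lemma~\ref{lemma:main}. Since $\ric$ is symmetric and $\rho$ is skew, $\ric_{\bi\bj}=r_{\bi\bj}+r_{\bj\bi}$, where
\[r_{\bi\bj}=\hn_kB_{\bi\bj\bk}+(n-1)\hn_\bi a_j+D_{\bi kl}B_{\bl\bj\bk}-C_{k\bi\bl}C_{l\bj\bk}.\]
The terms $\hn_k\tau^5_{\bi\bj\bk}$ and $\tau^8_{\bi kl}\tau^5_{\bl\bj\bk}=-2b_k\tau^5_{\bi\bj\bk}$ are skew in $i,j$, so they drop out. By \eqref{eqn:trace},
\[C_{k\bi\bl}C_{l\bj\bk}=\tau^3_{k\bi\bl}\tau^3_{l\bj\bk}+a_l\tau^3_{l\bj\bi}+a_k\tau^3_{k\bi\bj}+(n-1)a_ia_j,\]
and the two middle terms cancel. Thus $\ric^{0,2}$ is obtained by applying $\epsilon$ to
\begin{equation}\label{eqn:pure}
(n-1)(\hn_\bi a_j-a_ia_j)+\hn_k\tau^6_{\bi\bj\bk}+\tau^7_{\bi kl}B_{\bl\bj\bk}+\tau^8_{\bi kl}\tau^6_{\bl\bj\bk}-\tau^3_{k\bi\bl}\tau^3_{l\bj\bk}.
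\end{equation}
This is the first formula, term by term, in view of \eqref{eqn:weight} and
\[\ric(\partial(s)\hook t)_{\bi\bj}=s_{k\bi\bl}\,t_{l\bj\bk}-s_{\bi kl}\,t_{\bl\bj\bk},\]
which holds by \eqref{eqn:action} for any two summands $s,t$ of $\tau$. The second formula follows by \eqref{eqn:swap}.
\end{proof}

\begin{remark}
If $n=1$, then $\tau=0$; with $f_4=f_8=0$, both theorems and their proofs remain valid. The proofs also apply to the complexified tangent bundle of an $\SU(n)$-structure, with $V=T^{1,0}$, $H=T^{0,1}$ and $\lambda$ imaginary.
\end{remark}

\section{Forms}
In this section we remove the covariant derivatives from the two theorems. Writing $\alpha_j=e_j\hook\alpha$, the forms used in \cite{ContiRossi} are
\[f_3=-\tau^3_{i\bj\bk}\,e^i\wedge e^\bj\wedge e^\bk,\qquad f_4\hook\alpha=a_j\alpha_j,\qquad f_6=\tfrac12\tau^6_{\bi\bj\bk}(e_k\hook\alpha_j)\wedge e^\bi.\]
Vector-valued forms act on forms by $(\eta\otimes v)\hook\sigma=\eta\wedge(v\hook\sigma)$. If $\sigma$ is an $n$-form with $\sigma^{n-1,1}=\sigma_{ij}\,\alpha_j\wedge e^\bi$, we set $[\sigma]=\sigma_{ij}\,e^\bi\otimes e^\bj$. For $n\geq3$ and a four-form $\gamma$, let $\Lambda(\gamma)$ be the $(1,1)$-form such that $\gamma^{2,2}-F\wedge\Lambda(\gamma)$ is trace-free, and $\Lambda(\gamma)_0$ its trace-free part.

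\begin{theorem}[\cite{ContiRossi}]\label{thm:forms}
The first term in Theorem~\ref{thm:mixed} vanishes for $n=2$, and for $n\geq3$ it equals
\[(2-n)\Lambda\bigl(df_3+\partial(\tau_7+\tau_8)\hook f_3\bigr)_0.\]
Moreover,
\begin{align*}
\ric^{0,2}=\epsilon\Bigl(&(n-1)\bigl((-1)^{n-1}[d(f_4\hook\alpha)]+n\lambda^{0,1}\otimes f_4+(n-2)f_4\otimes f_4\bigr)\\
&+[df_6+n\lambda^{1,0}\wedge f_6]-\ric\bigl(\partial(\tau_7)\hook\tau_5+\partial(\tau_3)\hook\tau_3\bigr)\Bigr)^{0,2},
\end{align*}
and $\ric^{2,0}$ is obtained by exchanging $V$ and $H$ as in \eqref{eqn:swap}.
\end{theorem}
\begin{proof}
Since $\hn$ has torsion $-\partial(\tau)$, the parts of $d$ of bidegree $(1,0)$ and $(0,1)$ are
\[e^k\wedge\hn_k-\partial(D)\hook\qquad\text{and}\qquad e^\bi\wedge\hn_\bi-\partial(C)\hook,\]
where $\partial(D)=D_{\bi kl}\,e^\bi\wedge e^k\otimes e_\bl$ and $\partial(C)=C_{k\bi\bl}\,e^k\wedge e^\bi\otimes e_l$.

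For $n=2$ we have $\tau_3=0$. For $n\geq 3$, the form $\gamma=(df_3+\partial(D)\hook f_3)^{2,2}$ equals $e^k\wedge\hn_kf_3$, so $\gamma_{ik\bj\bk}=2\hn_k\tau^3_{i\bj\bk}$, which is trace-free in $i,j$. Any $(1,1)$-form $\eta$ satisfies $(F\wedge\eta)_{ik\bj\bk}=(2-n)\eta_{i\bj}-\delta_{ij}\eta_{k\bk}$. Taking $\eta=\Lambda(\gamma)$ proves the first claim.

Using $\hn\alpha=-n\lambda\otimes\alpha$ and $e^k\wedge(e_l\hook\alpha_j)=\delta_{kl}\alpha_j-\delta_{kj}\alpha_l$, we find
\begin{align*}
(-1)^{n-1}[d(f_4\hook\alpha)]_{\bi\bj}&=\hn_\bi a_j-n\lambda_\bi a_j-(n-1)a_ia_j-a_kC_{k\bi\bj},\\
[df_6+n\lambda^{1,0}\wedge f_6]_{\bi\bj}&=\hn_k\tau^6_{\bi\bj\bk}+D_{\bi kl}\tau^6_{\bl\bj\bk}.
\end{align*}
The term $a_kC_{k\bi\bj}$ is skew in $i,j$, so substitution in \eqref{eqn:pure} gives the formula for $\ric^{0,2}$.
\end{proof}

\end{document}
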